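# An exact Morse index formula for bubbling $p$-Yang–Mills connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauvrit, Laurain and Rivière bounded the Morse index of $p$-Yang–Mills connections on a closed four-manifold, as $p\to2$, in terms of the limiting bubble tree. We replace their two inequalities by identities, valid for every bubble tree under an $L^2$ curvature bound. The missing integers count the negative and positive eigenvalues of a finite matrix. We compute its leading part from an explicit renormalized energy, the sum of an entropy and an interaction term. We also prove a converse existence theorem. On $\mathbf{CP}^2$, $N$ instantons bubbling off a stable rigid connection can produce every index from $N$ to $7N$. In particular, gluing parameters cannot be omitted from the upper bound.

## Introduction

Let $(M^4,h)$ be a closed connected Riemannian manifold and $G$ a compact Lie group. Morse theory for the Yang–Mills energy $\mathcal E(A)=\int_M|F_A|^2$ should produce non-minimal Yang–Mills fields from the topology of the space of connections. The Palais–Smale condition fails, however. Following Sacks and Uhlenbeck [SU], one may work with
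$$\mathcal E_p(A)=\int_M(1+|F_A|^2)^{p/2}$$
and let $p$ decrease to $2$. Hong and Schabrun [HS] showed that critical points $A_k$ with $\mathcal E_{p_k}(A_k)$ bounded subconverge to a bubble tree without loss of energy. The tree consists of a Yang–Mills connection $B_0$ on $M$ and bubbles $B_1,\dots,B_N$ on $S^4$.

Write $\operatorname{ind}^0=\operatorname{ind}+\operatorname{nul}$, with nullity counted modulo gauge. Building on [DGR, GL], the main theorem of Gauvrit, Laurain and Rivière [GLR] asserts that, for large $k$,
$$\sum_v\operatorname{ind}B_v\le\operatorname{ind}A_k,\qquad \operatorname{ind}^0A_k\le\sum_v\operatorname{ind}^0B_v.\tag{0.1}$$
A non-flat bubble has nullity at least five, so these inequalities never determine the index when bubbling occurs. Our aim is to compute what they leave undetermined.

Let $\operatorname{st}A$ be the dimension of the stabilizer of $A$, and set
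$$\mathbf i=\sum_v\operatorname{ind}B_v,\qquad \nu_k=\sum_v(\operatorname{nul}B_v-\operatorname{st}B_v)+N\dim G+\operatorname{st}A_k.$$
We often drop the subscript $k$. Let $\lambda_v$ be the scale of $B_v$, with $\lambda_0=1$, and let $\tau_v$ be its ratio to the scale of the parent of $v$. Put $\epsilon=p_k-2$ and $\sigma=\epsilon+\sum_{v\ge1}\tau_v^2$. Along a subsequence, define
$$t_0=\lim\epsilon/\sigma,\qquad t_v=\lim\tau_v^2/\sigma,$$
with $t_0=0$ if $\sigma=0$. The *renormalized energy* is
$$\mathcal W=t_0\mathcal S+\sum_{v\ge1}t_vI_v.$$
It is a function on a finite-dimensional space $T$ of deformations of the tree. The entropy $\mathcal S$ is built from $\int|F|^2\log|F|^2$, and $I_v$ is the interaction of $B_v$ with its parent. Let $f_v$ be the Lyapunov–Schmidt reduction of $\mathcal E$ to the space $K_v$ of Jacobi fields of $B_v$. We call $B_v$ *integrable* if $f_v$ is constant. Section 3.1 gives the formulas. Finally, $n_\pm$ counts positive and negative eigenvalues.

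**Theorem 0.1.** *Let $A_k$ be $p_k$-Yang–Mills connections with $p_k\ge2$, $p_k\to2$ and $\sup_k\mathcal E(A_k)<\infty$. A subsequence converges to a bubble tree. There are $\xi_{v,k}\to0$ in $K_v$ and quadratic forms $H_k$ on $T$ such that, for large $k$,*
$$\operatorname{ind}A_k=\mathbf i+n_-(H_k),\qquad \operatorname{ind}^0A_k=\mathbf i+\nu_k-n_+(H_k),\tag{0.2}$$
$$H_k=\sum_v\lambda_v^{-2\epsilon}\,\nabla^2f_v(\xi_{v,k})+\sigma\big(\nabla^2\mathcal W(0)+o(1)\big),\tag{0.3}$$
$$0=\sum_v\lambda_v^{-2\epsilon}\,df_v(\xi_{v,k})+\sigma\big(d\mathcal W(0)+o(1)\big).\tag{0.4}$$

Nothing is assumed about the shape of the tree, the stabilizers or integrability. We write $w\ge v$ when $w$ is $v$ or a descendant of $v$.

**Corollary 0.2.** *For large $k$ the following hold.*

*(a) $\mathbf i\le\operatorname{ind}A_k\le\operatorname{ind}^0A_k\le\mathbf i+\nu_k$.*

*(b) Each bubble satisfies $t_vI_v(0)=t_0\sum_{w\ge v}\mathcal E(B_w)$. In particular, $p_k-2\le C\max_v\tau_v^2$ if $N\ge1$.*

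*(c) If $t_0>0$, then $\operatorname{ind}^0A_k\le\mathbf i+\nu_k-N$. If moreover each bubble attached to $M$ is (anti-)self-dual or sits at a zero of the Weyl tensor, then $\operatorname{ind}A_k\ge\mathbf i+N$.*

*(d) If all $B_v$ are integrable and $\nabla^2\mathcal W(0)$ has rank $\nu_k$, then*
$$\operatorname{nul}A_k=0,\qquad\operatorname{ind}A_k=\mathbf i+n_-(\nabla^2\mathcal W(0)).$$

Both bounds in (a) are attained by bubbling $SU(2)$ instantons on $S^4$, with $p_k=2$. For $p_k>2$ such bubbling disappears, and only the entropy remains.

**Theorem 0.3.** *Suppose in addition that $M$ is oriented, $p_k>2$, $\|F^+_{A_k}\|_{L^2}\to0$ and $d^+_{B_0}$ is onto. Then $N=0$, $B_0$ is integrable, $\mathcal W=\mathcal S$, and $B_0$ is a critical point of $\mathcal S$ on the instanton moduli space.*

On the round $S^4$ the surjectivity is automatic.

The index formula is explicit for bubbles of charge one. Let $G=SU(2)$ or $SO(3)$, and let $F_v^\infty$ be the curvature of $B_v$ at infinity. The function
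$$\Lambda_v(x,g)=-2\pi^2\langle F_{B_0}(x),\operatorname{Ad}_gF_v^\infty\rangle$$
is a traceless quadratic form in the unit quaternion $g$. Denote its eigenvalues by $\mu_{v,1}(x)\le\dots\le\mu_{v,4}(x)$.

**Theorem 0.4.** *Assume $\operatorname{st}B_0=\operatorname{nul}B_0=0$. Assume that all bubbles are instantons of charge $\pm1$, attached to $M$ at distinct points $q_v$ where the four eigenvalues are distinct and nonzero. Then there are $j_v\in\{2,3,4\}$ such that $q_v$ is a critical point of $\mu_v=\mu_{v,j_v}$ and*
$$(p_k-2)/\lambda_v^2\to\mu_v(q_v)/\mathcal E(B_v)>0.$$
*If these critical points are nondegenerate, then for large $k$ we have $\operatorname{nul}A_k=0$ and*
$$\operatorname{ind}A_k=\operatorname{ind}B_0+\sum_{v=1}^N\Big(j_v-1+n_-\big(\nabla^2\mu_v(q_v)\big)\Big).$$
*Conversely, every such choice of nondegenerate critical points with $\mu_v(q_v)>0$ is realized, for all $p>2$ close to $2$.*

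**Theorem 0.5.** *For each $N\ge1$ there are a smooth metric on $\mathbf{CP}^2$ and an $SO(3)$ Yang–Mills connection $B_0$, with $\operatorname{ind}^0B_0=0$, having the following property. Every integer in $[N,7N]$ is the index of a family of nondegenerate $p$-Yang–Mills connections which converges, as $p\downarrow2$, to $B_0$ and $N$ instantons of charge one.*

Here $\mathbf i=0$ and $\nu_k=8N$, so both bounds in (c) are optimal. Also $\sum_v\operatorname{ind}^0B_v=5N$. The second inequality in (0.1) therefore fails if the nullities of the bubbles are computed on $S^4$. It holds if they are computed with the Euclidean Coulomb condition on $\mathbf R^4$, which adds $\dim G-\operatorname{st}B_v$ for each bubble (Lemma 4.1). Part (a) improves that version by $\operatorname{st}B_0-\operatorname{st}A_k\ge0$.

When the leading part of (0.3) is too degenerate, the identities still hold, but some signs depend on higher-order terms that we do not compute. In particular, we do not decide whether $n_+(H_k)=0$ can occur with $p_k>2$ and $N\ge1$.

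The gluing framework and the curvature pairing in $I_v$ go back to Taubes [T1, T2]; see also [DK, Ch. 7]. For $p=2$, balancing conditions of the type (0.4) were found by Yin [Y], by Gauvrit [Ga], who identified the Weyl term, and by Waldron and Yin [WY]. The model for our index formula is the theorem of Bahri, Li and Rey on slightly subcritical scalar equations [BLR, CKL]. The compactness argument in Section 4 is close in spirit to [HL]. Kelleher [K] studied the selection phenomenon of Theorem 0.3 for charge one on $S^4$. Gao and Zhu [GZ] found negative directions for $\alpha$-harmonic spheres that the limiting components do not detect.

Sections 1 and 2 contain preliminaries and the neck estimates. Section 3 expands the energy of glued connections, and Section 4 studies their second variation. Section 5 proves the first three statements, and Section 6 proves the converse and the last two. Two elliptic lemmas are in the appendix.

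## 1. Preliminaries on $p$-Yang–Mills connections

Fix an invariant inner product on $\mathfrak g$. Set $|F|^2=\sum_{i<j}|F_{ij}|^2$ and $\varrho=(1+|F|^2)^{\epsilon/2}$. Critical points of $\mathcal E_p$ are smooth in suitable gauges [HS], and we take them smooth. They satisfy $d_A^*(\varrho F_A)=0$, hence the scale-invariant inequality
$$|d_A^*F_A|\le\epsilon|\nabla_AF_A|.\tag{1.1}$$
Half the second derivative of $\mathcal E_p$ is
$$Q_A(a)=\frac p2\int\varrho\Big(|d_Aa|^2+\langle F_A,[a\wedge a]\rangle+\epsilon\frac{\langle F_A,d_Aa\rangle^2}{1+|F_A|^2}\Big).$$
At a critical point, $\operatorname{ind}A$ is the index of $Q_A$ and $\operatorname{nul}A=\dim(\ker Q_A/\operatorname{Im}d_A)$. For the $B_v$ we take $p=2$.

The stress-energy tensor
$$\Theta_{ij}=\tfrac12|F|^2h_{ij}-\sum_l\langle F_{il},F_{jl}\rangle$$
is the derivative of $\mathcal E$ with respect to the metric. It is traceless and bilinear in $(F^+,F^-)$. Varying a critical point along a vector field $X$ gives
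$$\frac\epsilon2\int\varrho|F|^2\operatorname{div}X=\int(\varrho-1)\operatorname{div}X+p\int\varrho\langle\Theta,\nabla X\rangle.\tag{1.2}$$

We use the Lorentz space inclusions $W^{1,2}\subset L^{4,2}$ and $L^{4,2}\cdot L^{4,2}\subset L^{2,1}$. By Kato's inequality, the first holds for covariant norms with a constant independent of the connection.

## 2. $\varepsilon$-regularity and estimates in neck regions

**Lemma 2.1.** *Let $A\in W^{2,8}$ satisfy (1.1) on the unit ball, with a metric smoothly close to the Euclidean one. If $\epsilon$ and $\|F_A\|_{L^2}$ are small, then in some gauge $\|A\|_{W^{2,8}(B_{1/2})}\le C\|F_A\|_{L^2(B_1)}$.*

*Proof.* Uhlenbeck's theorem [U1] gives a Coulomb gauge with $\|A\|_{W^{1,2}}\le C\|F_A\|_2$. In this gauge,
$$|\Delta A|\le C\big(\epsilon|\nabla^2A|+|A||\nabla A|+|A|^3+|A|\big).$$
For a cutoff $\chi$, the Calderón–Zygmund and Sobolev inequalities give
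$$\|\chi A\|_{W^{2,8/5}}\le C(\epsilon+\|A\|_4)\|\chi A\|_{W^{2,8/5}}+C\|A\|_{W^{1,2}}.$$
Absorb the first term on the right. Then bootstrap through $W^{2,2}$ and $W^{2,3}$ to $W^{2,8}$, absorbing the $\epsilon$ term each time. ∎

The usual extraction of a bubble tree [HS, R] uses only such an estimate, the $L^2$ bound, removal of singularities [U2] and the energy gap on $S^4$. By (1.1) all limits are Yang–Mills. Along a subsequence we obtain the following.

* There is a tree on $\{0,\dots,N\}$ with root $0$. The parent of $v$ is $v'$. Put $X_0=M$, and $X_v=\mathbf R^4\cup\{\infty\}$ with coordinate $y_v$ for $v\ge1$.
* Each $v\ge1$ has an attaching point $q_v\in X_{v'}$, and $\tau_v=\lambda_v/\lambda_{v'}\to0$. The coordinate $x_v=\tau_vy_v$ is a normal coordinate at $q_v$ if $v'=0$, and equals $y_{v'}-q_v$ otherwise.
* The attaching points converge, with distinct limits on each $X_v$. These points and $\infty$ are the *marked points*. Away from them, $A_k\to B_v$ in $C^1_{\rm loc}$ modulo gauge, with local $W^{2,8}$ bounds.
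* On the *neck* $\tau_v/r_0\le|x_v|\le r_0$, the energy of each dyadic annulus is as small as we wish, if $r_0$ is small and $k$ is large.
* The leaves are non-flat. Other bubbles may be flat.

Our constructions depend smoothly on the attaching points, so we suppress the dependence of these points on $k$.

**Lemma 2.2.** *(i) Each neck has a gauge in which, with $r=|x_v|$,*
$$r|A_k|+r^2|\nabla A_k|\le C(r+\tau_v/r).\tag{2.1}$$
*(ii) We have $\epsilon\le C\tau_v^{1/2}$ for every $v\ge1$. Consequently, if $\epsilon>0$,*
$$\lambda_v\ge\epsilon^C,\qquad\|F_{A_k}\|_\infty\le\epsilon^{-C},\qquad\|\varrho-1\|_\infty\le C\epsilon\log(1/\epsilon).\tag{2.2}$$

*Proof.* (i) View the neck as a cylinder with $t=\log r$, and let $e_j$ be the energy of its $j$-th unit segment. For a closed and coclosed two-form on $\mathbf R\times S^3$, the self-dual and anti-self-dual parts solve $\partial_tu=\pm\operatorname{curl}u$ with $d^*u=0$. The eigenvalues of curl on coclosed forms of $S^3$ have modulus at least $2$. Such a form therefore satisfies $e_{j-1}+e_{j+1}\ge2\cosh(4)e_j$.

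It follows that $A_k$ satisfies $e_{j-1}+e_{j+1}\ge2\cosh(2)e_j$, for small $r_0$ and large $k$. Otherwise, by Lemma 2.1, a sequence $F/\sqrt{e_j}$ would converge to a closed and coclosed form violating the first inequality. The discrete maximum principle gives $\sqrt{e_j}\le C(r+\tau_v/r)$.

Now patch the gauges of Lemma 2.1. Their transition functions are $O(r+\tau_v/r)$-close to constants, and the cylinder is simply connected. This gives (2.1).

(ii) Let $R=\sqrt{\lambda_v\lambda_{v'}}\le\tau_v^{1/2}$. In the chart of $M$ containing the bubble, let $X$ be the radial field centred at the bubble, cut off between radii $R$ and $2R$. Then $\nabla X=\mathrm{Id}+O(R)$ on $B_R$.

Set $\mathcal I=\int_{B_R}\varrho|F|^2$. Since $B_R$ contains a non-flat bubble of scale $o(R)$, we have $\mathcal I\ge cR^{-2\epsilon}$. By (i),
$$\int_{B_{2R}\setminus B_R}\varrho|F|^2\le C\tau_vR^{-2\epsilon}.$$
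Also $\varrho\le CR^{-2\epsilon}+R^4\varrho|F|^2$ everywhere. Thus (1.2) gives $\epsilon\mathcal I\le C(R+\tau_v)\mathcal I$. Finally, (2.2) follows from $|F|\le C\max_v\lambda_v^{-2}$. ∎

At each end of a neck, the gauges (2.1) converge to a gauge near the marked point in which the limiting connection form is bounded. This gauge differs from a radial gauge by a Lipschitz map, so it determines a frame at the marked point. We fix these frames, and the radial trivializations based on them. They are part of the data of the tree, and they record the limit of parallel transport across the neck.

## 3. The renormalized energy

### 3.1 Definition

Use $h$ on $X_0$ and the round metric on the other $X_v$. Let $K_v=\ker Q_{B_v}\cap\ker d^*_{B_v}$ and $Z_v=K_v^\perp\cap\ker d^*_{B_v}$. For small $\xi\in K_v$, the implicit function theorem gives a smooth family $B_v(\xi)\in B_v+\xi+Z_v$ at which $D\mathcal E$ vanishes on $Z_v$. Put $f_v(\xi)=\mathcal E(B_v(\xi))$.

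One-forms split as
$$\partial_\xi B_v(\xi)(K_v)\oplus Z_v\oplus d_{B_v(\xi)}\big((\ker d_{B_v})^\perp\big).$$
Let $\ell_{v,\xi}$ be the $K_v$-component. By elliptic regularity it is given by integration against smooth forms. Moreover $\ell_{v,0}$ vanishes on $\operatorname{Im}d_{B_v}$, and
$$D\mathcal E(B_v(\xi))=df_v(\xi)\circ\ell_{v,\xi}.\tag{3.1}$$

The deformation space is
$$T=\bigoplus_{v\ge0}K_v\oplus\bigoplus_{v\ge1}(\mathbf R^4\oplus\mathbf R\oplus\mathfrak g)\ni\zeta=(\xi_v;z_v,s_v,\theta_v).$$
The parameters $z_v$, $s_v$ and $\theta_v$ translate, dilate and gauge-rotate the whole subtree starting at $v$. Some parameters are redundant, which does no harm. With $F_v=F_{B_v(\xi_v)}$ and $\bar s_w=\sum_{0<u\le w}s_u$, define
$$\mathcal S=\frac12\int_M(1+|F_0|^2)\log(1+|F_0|^2)+\sum_{v\ge1}\Big(\frac12\int_{\mathbf R^4}|F_v|^2\log|F_v|^2\,dy-2\bar s_vf_v(\xi_v)\Big).$$

Let $F_{v'}(z)$ be the curvature at $x_v=z$, carried to $q_v$ by radial parallel transport. Let $F_v^\infty$ be the value at $0$ of the pull-back of $F_v$ by $y\mapsto y/|y|^2$. Define
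$$I_v=e^{2s_v}\Big(-2\pi^2\big\langle F_{v'}(z_v),\operatorname{Ad}_{e^{\theta_v}}F_v^\infty\big\rangle+\mathcal R_v\Big).$$
Here $\mathcal R_v=0$ unless $v'=0$. In that case, let $\gamma$ be the quadratic Taylor term of $h$ in normal coordinates at the point $x_v=z_v$, and let $\Theta_w$ be the Euclidean stress-energy tensor of $F_w$. Then
$$\mathcal R_v=\int_{\mathbf R^4}\langle\Theta_v,\gamma\rangle\,dy+\sum_{u:\,u'=v}\ \sum_{w\ge u}\Big\langle\int_{\mathbf R^4}\Theta_w\,dy,\ \gamma(q_u+z_u)\Big\rangle.$$

### 3.2 Glued connections

Moving a concentrated bubble a fixed distance has unbounded derivative in $W^{1,2}$. We therefore keep the necks fixed and move the metric.

Choose diffeomorphisms $\psi_v$ of $X_v$, smooth in $(z,s)$, equal to the identity for $z=s=0$, and supported near the attaching points. On $|x_u|\le r_0$, where $u'=v$, we require $\psi_v(x)=z_u+e^{s_u}x$. For $v=0$ we use $\exp_{z_u}(e^{s_u}x)$ instead, with the parallel transported frame.

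View all $\psi_v$ on $M$, and let $\Psi_\zeta$ be their composition, with ancestors on the left. Set
$$h_\zeta=\Psi_\zeta^*h,\qquad g_0=\psi_0^*h,\qquad g_w=e^{2\bar s_w}\psi_w^*dy^2\quad(w\ge1).$$
The $\zeta$-derivatives of $h_\zeta$ are bounded in $C^0$, uniformly in $k$.

Let $B_{v,\zeta}$ be $\psi_v^*B_v(\xi_v)$, gauge transformed near the marked points so as to be radial in the fixed trivializations. We normalize its curvature to be $e^{2s_u}F_v(z_u)$ at $q_u$, and $\operatorname{Ad}_{e^{\theta_v}}F_v^\infty$ at $\infty$. Transport $\ell_{v,\xi}$ in the same way to $\ell_{v,\zeta}$.

Let $\chi_v$ be a cutoff on $X_v$ which, at each marked point, passes from $0$ to $1$ between radii $\tau^{7/8}$ and $2\tau^{7/8}$. Here $\tau$ is the parameter of the corresponding neck, and at $\infty$ we use the inverted coordinate. Glue the bundles by their trivializations and define
$$\mathbf A_\zeta=\chi_{v'}B_{v',\zeta}+\chi_vB_{v,\zeta}\ \text{ on the neck of }v,\qquad\mathbf A_\zeta=B_{v,\zeta}\ \text{ on the rest of }X_v.$$
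Write $\mathbf A=\mathbf A_0$. Let $V$ be the space of $W^{1,2}$ one-forms, with norm
$$\|a\|^2=\int_M|\nabla_{\mathbf A}a|^2+|a|^2.$$
The $\zeta$-derivatives of $\mathbf A_\zeta$ are bounded in $V$, and their covariant derivatives are bounded in $L^{2,1}$.

The bundle of $A_k$ can be identified with the glued bundle so that
$$\|A_k-\mathbf A\|+\|d^*_{\mathbf A}(A_k-\mathbf A)\|_{L^{2,1}}\to0.\tag{3.2}$$
Indeed, consider the annulus of radius $\delta$ about a marked point. There the transition from the gauge (2.1) to the gauge in which $A_k\to B_v$ is $O(\delta)+o(1)$-close to the identity, in scale-invariant $C^2$. Interpolate between the two gauges on this annulus. Then $A_k-\mathbf A$ obeys the bound (2.1) on the shortened necks, which contribute $O(\delta)$ to (3.2). Elsewhere it tends to zero in $C^1$. Now let $\delta\to0$ slowly.

### 3.3 Contribution of the necks

**Lemma 3.1.** *Uniformly for small $\zeta$, and together with two $\zeta$-derivatives,*
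$$\mathcal E(h_\zeta,\mathbf A_\zeta)=\sum_vf_v+\sum_{v\ge1}\tau_v^2I_v+o(\sigma),\tag{3.3}$$
$$D\mathcal E(h_\zeta,\mathbf A_\zeta)c=\sum_vdf_v(\xi_v)\,\ell_{v,\zeta}(\chi_vc)+\int R_\zeta\cdot c,\qquad\|R_\zeta\|_{L^{4/3}}=O(\sigma^{7/8}).\tag{3.4}$$

*Proof.* Each $B_{v,\zeta}$ is a smooth family on a fixed manifold, and its connection form vanishes at the marked points. All the pointwise bounds below therefore persist under $\zeta$-derivatives and scale-invariant spatial derivatives. The $L^{4/3}$ norm of the density $R_\zeta$ is conformally invariant, so we use cylindrical norms on the necks. There are three sources of error.

*Cutoffs.* Each cutoff changes the energy of its piece by $O(\tau^{7/2})$. By (3.1), it contributes $O(\tau^{7/4})$ to $R_\zeta$.

*The metric.* On $\operatorname{supp}\chi_0$ we have $h_\zeta=g_0$. If $w\ge v$ and $v'=0$, then on $\operatorname{supp}\chi_w$
$$\lambda_w^{-2}h_\zeta=g_w+O(\lambda_v^2+\lambda_w^2|y_w|^2).$$
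Since $|F_w|\le C(1+|y_w|)^{-4}$ in the Euclidean norm, this contributes $O(\sigma\log(1/\sigma))$ to $R_\zeta$.

The change of energy is $\tau_v^2e^{2s_v}\int\langle\Theta_w,\gamma\rangle+O(\tau_v^3)$. Here $\gamma$ is evaluated at $y_v$ if $w=v$. If $w\ge u$ and $u'=v$, it is evaluated at $q_u+z_u+O(\tau_u(1+|y_w|))$. These terms sum to $\tau_v^2e^{2s_v}\mathcal R_v+o(\sigma)$.

*Overlaps.* On $\tau^{7/8}\le r\le\tau^{1/8}$ the two connection forms are
$$r^2\alpha+O(r^3)\quad\text{and}\quad(\tau/r)^2\beta+O((\tau/r)^3).$$
Here $\alpha$ and $\beta$ are the restrictions to $S^3$ of $\frac12F_{ij}x^idx^j$, for the curvatures $F'$ and $F''$ at the two marked points. The mixed terms in $R_\zeta$ are $O(\tau^2)$, on a cylinder of length $O(\log(1/\tau))$. This proves (3.4).

Put $a(t)=\chi_{v'}e^{2t}$ and $b(t)=\chi_ve^{-2t}$. The mixed energy density is
$$2\tau^2\langle d(a\alpha),d(b\beta)\rangle+O\big(\tau^2(r+\tau/r+\sigma)\big),$$
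and the error integrates to $o(\sigma)$. The forms $\alpha,\beta$ are coclosed with Laplace eigenvalue $4$, and $\int_{S^3}\langle\alpha,\beta\rangle=\frac{\pi^2}4\langle F',F''\rangle$. The two cutoffs vary on disjoint intervals, so
$$\int(\dot a\dot b+4ab)\,dt=\int(2\dot\chi_v-2\dot\chi_{v'})\,dt=-4.$$
The main term is thus $-2\pi^2\tau^2\langle F',F''\rangle$, which proves (3.3). ∎

### 3.4 Contribution of the relaxation

**Lemma 3.2.** *The function $\mathcal S$ is $C^2$. Let $\zeta_k$ be a convergent sequence of small parameters. Let $b_\zeta$ be a smooth family whose $\zeta$-derivatives of order $0,1,2$ at $\zeta_k$ are $O(\sigma^{1/2})$ in $V$. Assume that $\epsilon>0$ and that (2.2) holds for $\mathbf A_{\zeta_k}+b_{\zeta_k}$. Then the first and second derivatives at $\zeta_k$ of*
$$(\mathcal E_p-\mathcal E)(h_\zeta,\mathbf A_\zeta+b_\zeta)-\sum_v(\lambda_v^{-2\epsilon}-1)f_v-\epsilon\mathcal S$$
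*are $o(\sigma)$.*

*Proof.* Since $\epsilon\le\sigma$, we have
$$\epsilon\log(1/\epsilon)\,\sigma^c=o(\sigma)\quad\text{for every }c>0.\tag{3.5}$$
Cut the necks at $r=\sqrt\tau$, obtaining regions $\Omega_v$. On $\Omega_v$ use the metric $\lambda_v^{-2}h_\zeta$. Let $F$ be the curvature of $\mathbf A_\zeta+b_\zeta$, and put
$$U=\lambda_v^4+|F|^2,\qquad\eta(U)=(U^{1+\epsilon/2}-U)/\epsilon.$$
Then, exactly,
$$\mathcal E_p-\mathcal E-\operatorname{Vol}M=\sum_v(\lambda_v^{-2\epsilon}-1)\int_{\Omega_v}U+\epsilon\sum_v\lambda_v^{-2\epsilon}\int_{\Omega_v}\eta(U).$$
With two derivatives, $F-F_{B_{v,\zeta}}=O(\sigma^{1/2})$ in $L^2(\Omega_v)$. The derivatives of $\int_{\Omega_v}U$ are therefore those of $f_v$, up to $O(\sigma^{1/2})$. By (3.5) this settles the first sum.

For the second sum, let $\omega=(1+|y_v|)^{-8}$, or $\omega=1$ if $v=0$. By (2.2), $|\log U|\le C\log(1/\epsilon)$ and $|U\eta''|\le C$. Hence the derivatives of $\eta(U)\operatorname{vol}$ of order at most two are bounded by
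$$C(1+|\log U|)\Big(\lambda_v^4+\sum_{j\le2}|\partial_\zeta^jF|^2\Big).$$
The last factor is at most $C(\omega+e)$, for a function $e\ge0$ with $\int_{\Omega_v}e\le C\sigma$. For a flat bubble, $\omega$ can be omitted. By (3.5) we may discard flat bubbles, the set $\{e>\omega\}$, and any set of $\omega$-measure $O(\sigma^c)$. On what remains, $U\le C$. For $v=0$ also $U\ge1$.

A non-flat bubble is real-analytic in local Coulomb gauges, so $|F_{B_v}|^2$ has zeros of finite order on $S^4$. Near each point, some directional derivative of $|F_{B_v(\xi)}|^2$, possibly of order zero, is thus bounded away from zero, uniformly for small $\xi$. The one-dimensional sublevel set estimate gives
$$\omega\{|F_{B_{v,\zeta}}|<\delta\}\le C\delta^c.\tag{3.6}$$
Discard the sets where $|F_{B_{v,\zeta}}|<\sigma^{1/4}$ or $|F-F_{B_{v,\zeta}}|>\frac12\sigma^{1/4}$. This is allowed by (3.6) and Chebyshev's inequality. Elsewhere,
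$$|\log U|\le C+2\big|\log|F_{B_{v,\zeta}}|\big|,$$
and the right side is bounded in $L^2(\omega)$ by (3.6).

The remaining integrands are therefore uniformly integrable. They converge in measure, and $\eta(U)\to\frac12U\log U$. By Vitali's theorem, their integrals converge to the derivatives of the entropy of $B_{v,\zeta}$ in the metric $g_v$. This entropy is the $v$-th term of $\mathcal S$.

The same domination, applied to $U\log U$ with $U=\delta\omega+|F_v|^2$ as $\delta\to0$, shows that $\mathcal S$ is $C^2$. ∎

## 4. The second variation near a bubble tree

Fix a nonzero bump function $\chi\ge0$ on $M$, supported away from the marked points. Put $\mathfrak h=\chi\cdot\ker d_{B_0}$, and let $\Pi$ be the $L^2$ projection onto $\mathfrak h^\perp$. For $A$ close to $\mathbf A$ in $V$, let $\Gamma_Ag\perp\mathfrak h$ solve $\Pi d_A^*d_A\Gamma_Ag=\Pi g$ (Lemma A.1). Define
$$\widetilde Q_A(a)=Q_A(a)+\|\Pi d_A^*a\|_2^2,\qquad P_Aa=a-d_A\Gamma_Ad_A^*a.$$
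We have $V=\ker\Pi d_A^*\oplus d_A(\mathfrak h^\perp)$. The subspace $d_A(\mathfrak h^\perp)$ has codimension $\operatorname{st}B_0-\operatorname{st}A$ in $\operatorname{Im}d_A$. At a critical point, therefore,
$$\operatorname{ind}\widetilde Q_A=\operatorname{ind}A,\qquad\dim\ker\widetilde Q_A=\operatorname{nul}A+\operatorname{st}B_0-\operatorname{st}A.\tag{4.1}$$

The limiting spaces are $V_0=W^{1,2}(M)$ and, for $v\ge1$,
$$V_v=\{a\in L^4(\mathbf R^4):\nabla_{B_v}a\in L^2\},$$
with norm $\|\nabla_{B_v}a\|_2$. By Hardy's inequality, $V_v$ is also the space of $W^{1,2}$ one-forms on $S^4$. Smooth forms supported away from the marked points are dense in $V_v$. We call them *test forms*, and view them on $M$ for large $k$.

On $V_0$ the limiting form $\widetilde Q_0=\widetilde Q_{B_0}$ has index $\operatorname{ind}B_0$ and kernel $K_0$. For $v\ge1$ put $\widetilde Q_v(a)=Q_{B_v}(a)+\|d^*_{B_v}a\|_2^2$, with the Euclidean metric. Let $\mathfrak m_v\subset\mathfrak g$ be a complement to the values at $\infty$ of the parallel sections.

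**Lemma 4.1.** *For $v\ge1$, $\widetilde Q_v$ has index $\operatorname{ind}B_v$. An isomorphism $K_v\oplus\mathfrak m_v\to\ker\widetilde Q_v$ is given by $(\xi,\theta)\mapsto j-d_{B_v}\phi$. Here $j=\partial_{(\xi,\theta)}B_{v,\zeta}|_{\zeta=0}$, and $\phi$ solves $d_{B_v}^*d_{B_v}\phi=d^*_{B_v}j$ with $\phi\to0$ at infinity.*

*Proof.* Write $B=B_v$. Suppose $|g|\le C(1+|y|)^{-4}$. Kato's inequality and exhaustion by balls give a unique decaying solution of $d_B^*d_B\phi=g$. It satisfies $\phi=O(|y|^{-1})$ and $d_B\phi\in V_v$. Thus any test form can be made coclosed without changing $Q_B$, which gives the index.

Testing against such $d_B\phi$ shows that $\ker\widetilde Q_v=\ker Q_B\cap\ker d_B^*$. Now $j=\xi+d_B\psi$ with $\psi(\infty)=-\theta$, so the map takes values in this kernel and is injective.

Modulo its image, an element of the kernel has the form $d_B\psi\in L^4$ with $d_B^*d_B\psi=0$. Interior estimates give $d_B\psi=O(|y|^{-1})$, so $\psi=O(\log|y|)$. Since $B=O(|y|^{-3})$ at infinity, $\Delta\psi=O(|y|^{-4}\log|y|)$. Hence $\psi$ has a limit at infinity. This limit determines $\psi$ by the maximum principle, which proves surjectivity. ∎

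Set $T_0=\bigoplus K_v\oplus\bigoplus\mathfrak m_v\subset T$, so that
$$\dim T_0=\nu_k+\operatorname{st}B_0-\operatorname{st}A_k.\tag{4.2}$$
For $v\ge1$ choose $m_v:V_v\to\mathfrak m_v$, given by integration against test forms, such that $(\ell_{v,0},m_v)$ is bijective on $\ker\widetilde Q_v$. Define
$$L_\zeta:V\to T_0,\qquad L_\zeta c=\big(\ell_{v,\zeta}(\chi_vc),\,m_v(c)\big)_v.$$

**Proposition 4.2.** *Suppose $\|A-\mathbf A\|\to0$ and $\zeta=\zeta_k\to0$. For large $k$:*

*(i) If $\|\varrho-1\|_\infty\to0$, then the restriction of $\widetilde Q_A$ to $Y=\ker L_\zeta$ has index $\mathbf i$ and a uniformly bounded inverse.*

*(ii) The map $\dot\zeta\mapsto L_\zeta P_A\partial_{\dot\zeta}\mathbf A_\zeta$ on $T_0$ has a uniformly bounded inverse.*

*Proof.* (i) A bounded sequence $a_k\in V$ has, along a subsequence, weak limits $a_v\in V_v$ with $\sum\|a_v\|^2\le\liminf\|a_k\|^2$. We call $\mathbf a=(a_v)$ its profile. Then $L_\zeta a_k\to\mathbf L\mathbf a$, where $\mathbf L=(\ell_{v,0},m_v)_v$.

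The Weitzenböck formula gives
$$\widetilde Q_A(a)=\|a\|^2+\mathcal K_k(a)+o(\|a\|^2),$$
$$\mathcal K_k(a)=\int\big(F_{\mathbf A}*a*a+\operatorname{Ric}(a,a)-|a|^2\big)-\|(1-\Pi)d_{\mathbf A}^*a\|_2^2,$$
where $*$ denotes a fixed contraction. The necks carry no energy in the limit, and $a_k$ is bounded in $L^4$. By Rellich's theorem, $\mathcal K_k(a_k)\to\mathcal K(\mathbf a)$, where $\mathbf Q=\bigoplus\widetilde Q_v=\|\cdot\|^2+\mathcal K$.

On $\ker\mathbf L$ the form $\mathbf Q$ is nondegenerate, with index $\mathbf i$. Choose there a maximal negative subspace $\mathbf W$ consisting of test forms. After an $o(1)$ correction it gives a uniformly negative subspace $W_k\subset Y$.

Suppose $\widetilde Q_A$ were not uniformly positive on the $\widetilde Q_A$-orthogonal complement of $W_k$ in $Y$. This complement would then contain unit vectors $a_k$ with $\limsup\widetilde Q_A(a_k)\le0$. Their profile lies in $\ker\mathbf L$, is $\mathbf Q$-orthogonal to $\mathbf W$, and satisfies $1+\mathcal K(\mathbf a)\le0$. Thus $\mathbf a\ne0$ and $\mathbf Q(\mathbf a)\le0$, a contradiction.

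(ii) Let $\dot\zeta\in K_v\oplus\mathfrak m_v$ with $v\ge1$, and put $j=\partial_{\dot\zeta}\mathbf A_\zeta$. Up to an error tending to zero in $L^{2,1}$,
$$|d_A^*j|\le C\lambda_v^{-2}(1+|y_v|)^{-4}.$$
Lemma A.1 gives $|\Gamma_Ad_A^*j|\le C(1+|y_v|)^{-1}+o(1)$, and $o(1)$ outside the chart. The profile of $P_Aj$ therefore vanishes at $w$ unless $w\ge v$. At $v$ it is the form given by Lemma 4.1. For $\dot\zeta\in K_0$, the profile at $0$ is $\dot\zeta$.

The maps are bounded, and each of their limits is block triangular with invertible diagonal blocks. ∎

## 5. The Morse index formula

### 5.1 Proof of Theorem 0.1

**Step 1: choice of gauge and parameters.** For $(g,\zeta)\in\Pi L^{2,1}\times T_0$, put $\phi=\Gamma_{\mathbf A}g$ and
$$b=(e^\phi)^*A_k-\mathbf A_\zeta,\qquad\mathcal F(g,\zeta)=(\Pi d_{\mathbf A}^*b,\ L_\zeta b).$$
Let $a=A_k-\mathbf A$. Then $d^*_{\mathbf A}((e^\phi)^*A_k-\mathbf A)$ is a sum of smooth functions of $\phi$ multiplied by
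$$d_{\mathbf A}^*d_{\mathbf A}\phi,\qquad d^*_{\mathbf A}a,\qquad d_{\mathbf A}\phi*d_{\mathbf A}\phi,\qquad d_{\mathbf A}\phi*a.$$
By Lemma A.1, $\mathcal F$ has uniformly bounded second derivatives near $0$. By (3.2), $\mathcal F(0)\to0$.

With $j=\partial_{\dot\zeta}\mathbf A_\zeta$, the differential of $\mathcal F$ at $0$ is, up to $o(1)$,
$$(g+\Pi d_{\mathbf A}^*j,\ \dot\zeta)\mapsto\big(g,\ L_0d_{\mathbf A}\Gamma_{\mathbf A}g-L_0P_{\mathbf A}j\big).$$
This is uniformly invertible by Proposition 4.2(ii). The inverse function theorem gives a zero of $\mathcal F$ tending to $0$. The resulting gauge transformation is continuous and solves a semilinear elliptic system with quadratic gradient growth, so it is smooth. Thus we may assume
$$A_k=\mathbf A_{\zeta_k}+b,\qquad\zeta_k\in T_0,\qquad|\zeta_k|+\|b\|\to0,\qquad\Pi d^*_{\mathbf A}b=0,\qquad b\in Y=\ker L_{\zeta_k}.$$
Note that $h_{\zeta_k}=h$. Let $\xi_{v,k}$ be the $K_v$-components of $\zeta_k$.

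Expand $D\mathcal E_p(A_k)c=0$, using (2.2) and (3.4). This gives
$$2\widetilde Q_{A_k}(b,c)+\sum_vdf_v(\xi_{v,k})\,\ell_{v,\zeta_k}(\chi_vc)=\big(O(\sigma^{7/8})+o(\|b\|)\big)\|c\|.$$
First take $c\in Y$ and use Proposition 4.2(i). Then take test forms for $c$. We obtain
$$\|b\|+\sum_v|df_v(\xi_{v,k})|\le C\sigma^{7/8}.\tag{5.1}$$

**Step 2: a family through $A_k$.** Fix a space $Z$ of test forms on which $\mathbf L$ is bijective. For all small $\zeta\in T$, set
$$b_\zeta=b-(L_\zeta|_Z)^{-1}L_\zeta b,\qquad\Phi(\zeta)=\mathcal E_p(h_\zeta,\mathbf A_\zeta+b_\zeta).$$
Then $b_{\zeta_k}=b$ and $L_\zeta b_\zeta=0$. Also $b_\zeta=O(\sigma^{7/8})$ with two derivatives.

The energy $\mathcal E(h_\zeta,\mathbf A_\zeta+c)$ is a polynomial in $c\in V$. Its nonconstant coefficients are uniformly bounded, together with their $\zeta$-derivatives. Since $L_\zeta b_\zeta=0$, (3.4) gives
$$\mathcal E(h_\zeta,\mathbf A_\zeta+b_\zeta)=\mathcal E(h_\zeta,\mathbf A_\zeta)+O(\sigma^{7/4})\quad\text{in }C^2.$$
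By Lemmas 3.1 and 3.2, $\nabla^2\Phi(\zeta_k)$ and $d\Phi(\zeta_k)$ are given by the right sides of (0.3) and (0.4).

Lift $\Psi_\zeta$ smoothly to the bundle, by the identity when $z=s=0$. Then $\Phi(\zeta)$ is the energy, in the fixed metric $h$, of the connection $(\Psi_\zeta)_*(\mathbf A_\zeta+b_\zeta)$. Let $J:T\to V$ be the derivative of this family at $\zeta_k$. Since $A_k$ is critical,
$$d\Phi(\zeta_k)=0,\qquad\nabla^2\Phi(\zeta_k)=2Q_{A_k}(J\cdot,J\cdot).$$
The first identity is (0.4).

For smooth $c$, criticality also gives
$$2Q_{A_k}(J\dot\zeta,c)=\partial_{\dot\zeta}\big[D\mathcal E_p(h_\zeta,\mathbf A_\zeta+b_\zeta)c\big]_{\zeta=\zeta_k}.$$
Replacing $\mathcal E_p$ by $\mathcal E$ and dropping $b_\zeta$ changes the right side by $O(\sigma^{7/8})|\dot\zeta|\|c\|$. Now differentiate (3.4). For $c\in Y$ the term containing $\nabla^2f_v$ vanishes, and (5.1) controls the term containing $df_v$. By density,
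$$|Q_{A_k}(J\dot\zeta,c)|\le C\sigma^{7/8}|\dot\zeta|\,\|c\|\qquad(c\in Y).\tag{5.2}$$

**Step 3: counting.** By Proposition 4.2(i), $V=Y\oplus Y'$, where $Y'$ is the $\widetilde Q_{A_k}$-orthogonal complement of $Y$. It has dimension $\dim T_0$. Decompose $P_{A_k}J=J_Y+J'$ accordingly.

Gauge invariance gives $\widetilde Q_{A_k}(P_{A_k}J\dot\zeta,\cdot)=Q_{A_k}(J\dot\zeta,\cdot)$. So (5.2) yields $\|J_Y\|\le C\sigma^{7/8}$; no bound on $J$ itself is needed. Therefore
$$H_k:=2\widetilde Q_{A_k}(J'\cdot,J'\cdot)=\nabla^2\Phi(\zeta_k)+O(\sigma^{7/4}),$$
which is (0.3).

For $\dot\zeta\in T_0$, $J\dot\zeta$ differs from $\partial_{\dot\zeta}\mathbf A_\zeta$ by an element of $Z$ of size $o(|\dot\zeta|)$. By Proposition 4.2(ii), $L_{\zeta_k}J'=L_{\zeta_k}P_{A_k}J$ is onto. Hence $J':T\to Y'$ is onto, and $n_\pm(H_k)=n_\pm(\widetilde Q_{A_k}|_{Y'})$. It follows that
$$\operatorname{ind}\widetilde Q_{A_k}=\mathbf i+n_-(H_k),\qquad\operatorname{ind}^0\widetilde Q_{A_k}=\mathbf i+\dim T_0-n_+(H_k).$$
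Together with (4.1) and (4.2), this proves (0.2). ∎

### 5.2 Proof of Corollary 0.2

Part (a) is immediate. Part (d) follows from (0.3), because (0.2) gives $\operatorname{nul}A_k=\nu_k-\operatorname{rank}H_k$.

The $f_v$ do not depend on $(z,s,\theta)$. In these directions, $d\mathcal W(0)=0$ and $H_k/\sigma\to\nabla^2\mathcal W(0)$. The equation $\partial_{s_v}\mathcal W(0)=0$ is the identity in (b). It excludes $t_0=1$ when $N\ge1$, which gives the rate.

Suppose $t_0>0$. The Hessian of $\mathcal W$ in the variables $s$ is diagonal, with entries $4t_vI_v(0)>0$. Thus $n_+(H_k)\ge N$.

Under the extra hypothesis of (c), we have $\mathcal R_v(0)=0$. Indeed, at $\zeta=0$ each $\Theta_w$ is traceless, divergence-free and $O(|y|^{-8})$, so $\int\Theta_w=0$. For an (anti-)self-dual bubble, $\Theta_v=0$. At a zero of the Weyl tensor, $\gamma$ is a pure trace plus the symmetrized gradient of a cubic vector field, so $\int\langle\Theta_v,\gamma\rangle=0$.

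Hence $\langle F_{v'}(0),F_v^\infty\rangle<0$. The central part of $F_v$ is a harmonic two-form on $S^4$, so it vanishes. The pairing is therefore negative on some simple ideal $\mathfrak s\subset\mathfrak g$. On $\mathfrak s$, the Casimir operator $\sum\operatorname{ad}_{e_i}^2$ is a negative scalar. So the $\theta_v$-Hessian of $I_v$ has negative trace on $\mathfrak s$. The Hessian of $\mathcal W$ in the variables $\theta$ is block diagonal, and thus $n_-(H_k)\ge N$. ∎

### 5.3 Proof of Theorem 0.3

Suppose $N\ge1$, and write $A=A_k$. Along a subsequence, choose $v$ with the smallest $\tau_v$. Then $|F|\le C\tau_v^{-2N}$, so
$$\vartheta:=\|\varrho-1\|_\infty\le C\epsilon\log(1/\tau_v).$$
By (2.1), $F$ is bounded in $L^{2,1}$ and $F^+\to0$ in $L^{2,1}$.

On self-dual forms, $2d_A^+d_A^*u=\nabla_A^*\nabla_Au+\mathrm{Rm}*u+F^+*u$. Since $d_{B_0}^+$ is onto, a contradiction argument as in Lemma A.1 gives $\|u\|_4+\|\nabla_Au\|_2\le C\|d_A^*u\|_2$. For self-dual $\psi$ we can thus solve $d_A^+d_A^*u=\psi$. Kato's inequality gives $\|u\|_\infty\le C\|\psi\|_{L^{2,1}}$.

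The form $a=d_A^*u$ satisfies
$$d_A^+a=\psi,\qquad d_A^*a=F^+*u,\qquad\|a\|_4^2\le C\|u\|_\infty\|\nabla_Aa\|_2.$$
The Weitzenböck formula for $d_A^+\oplus d_A^*$ then gives $\|a\|\le C\|\psi\|_{L^{2,1}}$. By the Bianchi identity and the equation,
$$2\int\langle F^+,\psi\rangle=\int\langle F,d_Aa\rangle=\int(1-\varrho)\langle F,d_Aa\rangle=O(\vartheta)\|\psi\|_{L^{2,1}}.$$

Apply (1.2) with the field $X$ of Lemma 2.2(ii). Its left side is $2\epsilon\big(\sum_{w\ge v}\mathcal E(B_w)+o(1)\big)$. On the right, $\varrho\langle\Theta,\nabla X\rangle=\langle F^+,\psi\rangle$, where $\psi$ is a product of $\varrho F^-$ and the traceless part of $\nabla X$. By (2.1), $\|\psi\|_{L^{2,1}}\le C\tau_v^{1/2}$. The right side is thus $O(\vartheta\tau_v^{1/2})=o(\epsilon)$, a contradiction.

So $N=0$ and $t_0=1$. The instantons in the Coulomb slice near $B_0$ form a manifold tangent to $K_0$. This manifold coincides with the family $B_0(\xi)$, so $f_0$ is constant. Now (0.4) gives $d\mathcal S(0)=0$. ∎

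## 6. Connections with prescribed bubbling and index

### 6.1 A converse

For a non-flat bubble, translations and the dilation span a five-dimensional subspace of $K_v$. Indeed, no nonzero combination of these vector fields preserves the finite measure $|F_{B_v}|^2dy$. Let $K_v'$ be a complement of this subspace, and put $K_0'=K_0$. Define $T_1\subset T$ by the conditions $\xi_v\in K'_v$ and $\theta_v\in\mathfrak m_v$. Then $\dim T_1=\dim T_0$.

**Theorem 6.1.** *Let non-flat bubbles $B_1,\dots,B_N$ be attached to $M$ at distinct points, with given frames. Assume that $\operatorname{st}B_0=0$, that all $B_v$ are integrable, and that $t_0,\dots,t_N>0$. Suppose that $0$ is a nondegenerate critical point of $\mathcal W|_{T_1}$.*

*Then for all small $\epsilon>0$ there are $(2+\epsilon)$-Yang–Mills connections converging to this tree, with $\lambda_v^2/\epsilon\to t_v/t_0$. They have nullity zero and index $\mathbf i+n_-(\nabla^2\mathcal W(0)|_{T_1})$.*

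*Proof.* Glue with $\lambda_v^2=t_v\epsilon/t_0$. Then $\sigma$ is a constant multiple of $\epsilon$, and $\Pi=\mathrm{Id}$.

**Step 1: solving modulo finitely many equations.** Put $\bar\varrho=\min(\varrho,\epsilon^{-2\epsilon})$. The map $F\mapsto(\bar\varrho-1)F$ has Lipschitz constant $O(\epsilon\log(1/\epsilon))$. For $A=\mathbf A_\zeta+b$, set
$$\mathcal D(c)=2\int\bar\varrho\langle F_A,d_Ac\rangle,$$
computed with $h_\zeta$. We seek $b\in Y=\ker L_0$ and $\kappa\in T_0^*$ such that
$$\mathcal D(c)+2\langle d_A^*b,d_A^*c\rangle_{L^2(h)}=\kappa(L_0c)\qquad(c\in V).\tag{6.1}$$
For $c\in Y$, the left side is $2\widetilde Q_{\mathbf A}(b,c)$ plus a remainder. For small $\zeta$ and $b$, the remainder has a small Lipschitz constant in $b$. At $b=0$ it is $O(\epsilon^{7/8})\|c\|$. Proposition 4.2(i) and the contraction principle give a solution with $\|b\|\le C\epsilon^{7/8}$. It is continuous in $\zeta$ on a fixed ball of $T_1$.

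**Step 2: choosing $\zeta$.** Take coordinates $\zeta^i$ on $T_1$. Write $\partial_ih_\zeta=\mathcal L_{X_i}h_\zeta$, where $X_i$ is the vector field generated by $\Psi_\zeta$. Put
$$J_i=\partial_i\mathbf A_\zeta-\iota_{X_i}F_{\mathbf A_\zeta},\qquad\text{so that}\quad\|J_i\|\le C\epsilon^{-1/2}.$$
Invariance under diffeomorphisms and gauge transformations gives
$$D\mathcal E_p(h_\zeta,\mathbf A_\zeta)J_i=\partial_i\big[\mathcal E_p(h_\zeta,\mathbf A_\zeta)\big],$$
$$D^2\mathcal E(h_\zeta,\mathbf A_\zeta)(J_i,c)=\int(\partial_iR_\zeta-\mathcal L_{X_i}R_\zeta)\cdot c,$$
with the covariant Lie derivative in the second formula. A spatial derivative costs at most $C\epsilon^{-1/2}$ in the bounds of Lemma 3.1. The last expression is therefore $O(\epsilon^{3/8})\|c\|$. By Lemmas 3.1 and 3.2,
$$\mathcal D(J_i)=\tfrac2p\,\partial_i\big[\mathcal E_p(h_\zeta,\mathbf A_\zeta)\big]+O(\epsilon^{5/4})=\frac\epsilon{t_0}\big(\partial_i\mathcal W(\zeta)+o(1)\big),$$
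uniformly in $\zeta$. Brouwer degree gives $\zeta_\epsilon\to0$ at which all $\mathcal D(J_i)$ vanish.

**Step 3: the multipliers vanish.** Multiply the $J_i$ corresponding to $z_v$ by $\lambda_v$. Then all $J_i$ are bounded in $V$, with covariant derivatives bounded in $L^{2,1}$. So $c_i=P_AJ_i$ is bounded in $V$.

Recall that $\ell_{v,0}$ vanishes on pure gauge forms. For the directions $(\xi,z,s)$, the $\bigoplus K_v$-components of $L_0c_i$ therefore converge to a basis. Up to sign, this basis consists of bases of the $K_v'$, the translations and the dilations. For the directions $\theta$ these components tend to zero, and Proposition 4.2(ii) shows that the remaining components stay independent. Thus the $L_0c_i$ span $T_0$.

We have $\mathcal D(c_i)=0$ and $d_A^*c_i=0$. So (6.1) gives $\kappa=0$. Testing with $c=d_A\Gamma_Ag$ then gives $d_A^*b=0$. Hence $\mathcal D=0$.

**Step 4: conclusion.** By Lemma A.2, $A$ is smooth and $\bar\varrho=\varrho$. So $(\Psi_{\zeta_\epsilon})_*A$ is $p$-Yang–Mills for $h$, and it converges to the given components.

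It also has the given frames. Indeed, along most rays crossing a neck, $\int|b|\le C\|b\|\log(1/\epsilon)\to0$, so $b$ does not affect the limiting parallel transport. Finally $\nu_k=\dim T_1$, and Theorem 0.1 gives the index and the nullity. ∎

### 6.2 Proof of Theorem 0.4

An instanton of charge $\pm1$ has index $0$, nullity $5$ and finite stabilizer, and it is integrable. Its curvature at each point is a multiple of an isometry $\Lambda^\pm\to\mathfrak g$ [DK, §3.4]. Thus $\nu_k=8N$, and $T_1$ has coordinates $(z,s,\theta)$. On $T_1$,
$$\mathcal W=\text{const}+\sum_{v\ge1}\Big(t_ve^{2s_v}\Lambda_v(z_v,e^{\theta_v})-2t_0\mathcal E(B_v)s_v\Big).$$

By Corollary 0.2(b), $t_v>0$ for some $v\ge1$. For this $v$, criticality in $\theta_v$ says that $g=1$ is an eigenvector. Its eigenvalue is nonzero, so (b) gives $t_0>0$. Applying (b) again, every $t_v$ is positive. Each selected eigenvalue is then positive, and the limit of $\epsilon/\lambda_v^2$ is as stated. The trace is zero, so $j_v\ge2$. Criticality in $z_v$ gives $d\mu_v(q_v)=0$.

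In the Hessian, the variable $s_v$ decouples and contributes a positive direction. The $\theta_v$-block has the signs of $\mu_{v,i}-\mu_{v,j_v}$ for $i\ne j_v$. It is therefore nondegenerate, with index $j_v-1$. Its Schur complement in the $(z_v,\theta_v)$-block is $t_v\nabla^2\mu_v(q_v)$. Theorem 0.1 now gives the formula.

For the converse, choose the frames so that $g=1$ is the $j_v$-th eigenvector. Take $t_v/t_0=\mathcal E(B_v)/\mu_v(q_v)$ and apply Theorem 6.1. ∎

### 6.3 Proof of Theorem 0.5

Start with the Fubini–Study metric and the Levi-Civita connection $B$ on $\Lambda^-=\mathfrak{su}(T\mathbf{CP}^2)$. It is irreducible and anti-self-dual, so it has index zero. Its space of Jacobi fields is $H^1(\mathbf{CP}^2,\operatorname{End}_0T\mathbf{CP}^2)$ [DK, §6.4]. This vanishes because the tangent bundle is rigid.

The metric is Einstein with $W^-=0$. In suitable frames, $F_B(x)$ is thus a positive multiple of the curvature of $\Lambda^-S^4$. Take as bubble the pull-back of the connection on $\Lambda^-S^4$ by inversion. Then $\Lambda(x,g)$ is a positive multiple of $-\operatorname{tr}\operatorname{Ad}_g$, whose eigenvalues are $-3,1,1,1$.

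We next split the triple eigenvalue. Fix $x_0$ and perturb $B$ slightly to $B_0=B+a$, with $a(x_0)=0$. Choose $d_Ba(x_0)$ so that the three components of the curvature at $x_0$ are multiplied by distinct numbers $c_1,c_2,c_3$ close to $1$.

The components of $F_{B_0}$ span a rank three subbundle of $\Lambda^2$ on which the wedge product is negative definite. This subbundle is $\Lambda^-$ for a nearby conformal structure (Urbantke's construction; see [DK, §1.1]). For this structure $B_0$ is anti-self-dual, and $\operatorname{st}B_0=\operatorname{nul}B_0=0$ by openness. With $c=c_1+c_2+c_3$, the eigenvalues at $x_0$ are proportional to
$$-c,\qquad c-2c_1,\qquad c-2c_2,\qquad c-2c_3.$$
So the three largest eigenvalues are positive and distinct near $x_0$.

A conformal change $h\mapsto e^{2u}h$ preserves $B_0$, its index and its nullity. It multiplies the eigenvalues by $e^{-2u}$. At finitely many points near $x_0$ we can therefore prescribe, for any $j\in\{2,3,4\}$, a nondegenerate critical point of the $j$-th eigenvalue with any index $i\in\{0,\dots,4\}$.

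The number $j-1+i$ takes every value from $1$ to $7$. Prescribe $N$ points for each of these values, and apply Theorem 0.4 to suitable subsets of $N$ points. ∎

## A. Appendix

### A.1 The Green operator

**Lemma A.1.** *Suppose $\|A-\mathbf A\|\to0$. For large $k$ and $g\in L^{2,1}$, there is a unique $\phi=\Gamma_Ag\perp\mathfrak h$ with $\Pi d_A^*d_A\phi=\Pi g$. It satisfies*
$$|\phi(x)|\le C\int\frac{|g(y)|}{\operatorname{dist}(x,y)^2}\,dy+C\|g\|_{4/3},\qquad\|\phi\|_\infty+\|d_A\phi\|\le C\|g\|_{L^{2,1}}.$$

*Proof.* By approximation we may take $A$ and $g$ smooth. We first claim that $\|\phi\|_2\le C\|d_A\phi\|_2$ for $\phi\perp\mathfrak h$. Otherwise there would be a sequence with $\|\phi\|_2=1$ and $d_A\phi\to0$ in $L^2$. It is bounded in $L^4$, so no $L^2$ mass concentrates at the marked points. Its limit is a nonzero $B_0$-parallel section orthogonal to $\mathfrak h$, which is impossible.

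The Lax–Milgram theorem now gives $\phi$, with $d_A^*d_A\phi=g+g'$ for some $g'\in\mathfrak h$, and
$$\|\phi\|_4+\|d_A\phi\|_2+\|g'\|_\infty\le C\|g\|_{4/3}.$$
Kato's inequality $d^*d|\phi|\le|g|+|g'|$ and the scalar Green function give the pointwise bound. The sup bound follows because $\operatorname{dist}(x,\cdot)^{-2}\in L^{2,\infty}$.

Put $a=d_A\phi$. Then $d_Aa=[F_A,\phi]$, and integration by parts gives $\|a\|_4^2\le C\|\phi\|_\infty\|\nabla_Aa\|_2$. The Weitzenböck formula gives
$$\|\nabla_Aa\|_2^2\le\|d_Aa\|_2^2+\|d_A^*a\|_2^2+C(1+\|F_A\|_2)\|a\|_4^2.$$
Absorbing the last term completes the proof. ∎

### A.2 Removing the truncation

**Lemma A.2.** *For small $\epsilon$, the connection $A=\mathbf A_\zeta+b$ constructed in Theorem 6.1 is smooth, and $\bar\varrho=\varrho$.*

*Proof.* We have $d^*_{\mathbf A_\zeta}b=d_A^*b=0$ for the metric $h$, and $d_A^*(\bar\varrho F_A)=0$ for the nearby metric $h_\zeta$. Work on a ball where $\|b\|_4$ is small. After cutting off, these equations form a linear system for $b$. It is a small perturbation of the Laplacian on both $W^{1,2}_0$ and $W_0^{1,3}$. Uniqueness gives $b\in W^{1,3}_{\rm loc}$.

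The lower-order terms are now subcritical, and bootstrapping gives $b\in W^{1,16}$. Since $F\mapsto(\bar\varrho-1)F$ has a small Lipschitz constant, difference quotients give $b\in W^{2,8}$. Hence (1.1) holds almost everywhere.

For a small fixed $c>0$, all balls of radius $c\sqrt\epsilon$ carry small energy. Lemma 2.1 gives $|F_A|\le C/\epsilon$. Thus $1+|F_A|^2<\epsilon^{-4}$, which means that $\bar\varrho=\varrho$. Schauder estimates give smoothness. ∎

## References

[BLR] A. Bahri, Y. Li, O. Rey, *On a variational problem with lack of compactness: the topological effect of the critical points at infinity*, Calc. Var. PDE 3 (1995).

[CKL] W. Choi, S. Kim, K.-A. Lee, *Qualitative properties of multi-bubble solutions for nonlinear elliptic equations involving critical exponents*, arXiv:1408.2384.

[DGR] F. Da Lio, M. Gianocca, T. Rivière, *Morse index stability for critical points to conformally invariant Lagrangians*, arXiv:2212.03124.

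[DK] S. Donaldson, P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[Ga] M. Gauvrit, *Pohozaev identities and bubbling obstruction for Yang–Mills fields in conformal dimension*, arXiv:2604.21514.

[GL] M. Gauvrit, P. Laurain, *Morse index stability for Yang–Mills connections*, IMRN 2025, rnaf250.

[GLR] M. Gauvrit, P. Laurain, T. Rivière, *Morse index stability for $p$-Yang–Mills connections*, arXiv:2511.20588.

[GZ] R. Gao, M. Zhu, *Spectral and convex geometry of $\alpha$-harmonic maps and sharp Morse index rigidity*, arXiv:2611.00642.

[HL] J. Hirsch, T. Lamm, *Index estimates for sequences of harmonic maps*, arXiv:2212.13808.

[HS] M.-C. Hong, L. Schabrun, *The energy identity for a sequence of Yang–Mills $\alpha$-connections*, Calc. Var. PDE 58 (2019), no. 83.

[K] C. L. Kelleher, *Limits of Yang–Mills $\alpha$-connections*, arXiv:1705.06104.

[R] T. Rivière, *The variations of Yang–Mills Lagrangian*, in Geometric Analysis, Birkhäuser, 2020.

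[SU] J. Sacks, K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981).

[T1] C. H. Taubes, *Path-connected Yang–Mills moduli spaces*, J. Differential Geom. 19 (1984).

[T2] C. H. Taubes, *A framework for Morse theory for the Yang–Mills functional*, Invent. Math. 94 (1988).

[U1] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).

[U2] K. Uhlenbeck, *Removable singularities in Yang–Mills fields*, Comm. Math. Phys. 83 (1982).

[WY] A. Waldron, H. Yin, *The Yang–Mills equation near instanton-anti-instanton configurations*, arXiv:2604.15200.

[Y] H. Yin, *On the blow-up of Yang–Mills fields in dimension four*, arXiv:2303.14015.
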